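\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\dev}{\operatorname{dev}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rex}{\widetilde\rho_{\mathrm{ex}}}
\newcommand{\rin}{\widetilde\rho_{\mathrm{in}}}

\title[Rotation Factors on Indecomposable Cofrontiers]{Irrational Rotation Factors and Prime Ends Dynamics on Indecomposable Cofrontiers}
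\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly when Poincar\'e's semiconjugacy theorem holds on an invariant cofrontier, or more generally circloid, of a homeomorphism of the $2$-sphere.
First, we show that an irrational prime ends rotation number comes with a semiconjugacy to a rotation if and only if the rotational deviations are bounded, and if and only if the boundary of the circloid is decomposable. In particular, an indecomposable invariant cofrontier never has an irrational rotation as a factor. This answers a question of J\"ager and Koropecki.
Second, we deduce that a nondegenerate minimal continuum of a sphere homeomorphism is weakly mixing if and only if it is indecomposable.
Third, we show that every pair of real numbers is the pair of lifted prime ends rotation numbers of a pseudo-circle attractor, which answers a question of Boro\'nski, \v Cin\v c and Liu. We also show that the first result fails for homeomorphisms of the pseudo-circle that are not required to extend to the sphere.
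\end{abstract}

\maketitle

\section{Introduction}

A homeomorphism of the sphere that preserves a cofrontier and its two sides induces a homeomorphism of each of the two circles of prime ends. A basic problem of boundary dynamics is to decide what the resulting rotation numbers say about the dynamics on the cofrontier itself. If one of them is rational, there is a corresponding periodic orbit, by a theorem of Barge and Gillette \cite{BG}. If one of them is irrational, the model is Poincar\'e's theorem on the circle, and one asks for a semiconjugacy to a rotation. The terminology is collected in Section~\ref{sec:prelim}.

Our starting point is the following extension of Poincar\'e's theorem.

\begin{quote}
\textbf{Theorem A (J\"ager and Koropecki, \cite{JK}).}
\textit{Let $f$ be a homeomorphism of the annulus, isotopic to the identity, and let $K$ be an invariant circloid with decomposable boundary. Then all points of $K$ have the same rotation number $\alpha$ for a given lift of $f$. If $\alpha$ is irrational, then $f|_K$ is monotonically semiconjugate to the rotation by $\alpha$.}
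\end{quote}

Many cofrontiers that arise in dynamics are indecomposable. This is so for all those with a nondegenerate rotation interval \cite{BG}, among them the Birkhoff-like attractors of Boro\'nski, \v Cin\v c and Liu \cite{BCL}. It is also so for the minimal pseudo-circles of Handel \cite{Handel} and Herman \cite{Herman}, which have a single irrational rotation number but are not semiconjugate to the rotation. Boro\'nski, Clark and Oprocha \cite{BCO}, following a suggestion of Thurston, showed that Handel's example is weakly mixing. These are properties of particular constructions. Whether an indecomposable invariant cofrontier can be semiconjugate to an irrational rotation was left open in \cite{JK}, where it is noted that such a semiconjugacy could not be monotone. We show that it cannot exist at all.

\subsection{Statements of the Results}
Let $f$ be a homeomorphism of the annulus $\A$, isotopic to the identity, and let $F$ be a lift. For $\alpha\in\R$, $n\in\Z$ and $z\in\A$, put
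\[
\dev_n^\alpha(z)=x(F^n\tilde z)-x(\tilde z)-n\alpha ,
\]
where $\tilde z$ is a lift of $z$ and $x$ is the angular coordinate on the universal cover. Our main theorem contains the converse of Theorem A.

\begin{theorem}\label{thm:main}
Let $K$ be an $f$-invariant circloid, and suppose that one of its lifted prime ends rotation numbers is an irrational number $\alpha$. The following are equivalent.
\begin{enumerate}[(i)]
\item The continuum $\partial K$ is decomposable.
\item $f|_K$ is monotonically semiconjugate to the rotation by $\alpha$.
\item Some irrational rotation of the circle is a factor of $f|_K$.
\item $\sup\{|\dev_n^\alpha(z)| : z\in K,\ n\in\Z\}<\infty$.
\item The set of $z\in\partial K$ with $\sup_{n\in\Z}|\dev_n^\alpha(z)|<\infty$ is not meagre in $\partial K$.
\end{enumerate}
\end{theorem}

No smoothness, recurrence, attraction or arithmetic condition is assumed. The passage from bounded deviations to a semiconjugacy usually requires some recurrence: minimality in the Gottschalk--Hedlund theorem, or conservativity in the linearization theorem of J\"ager \cite{Jager}. On a circloid none is needed. The question of \cite{JK} has the following answer.

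\begin{corollary}\label{cor:nofactor}
If a homeomorphism $g$ of $\Sp^2$ preserves an indecomposable cofrontier $K$, for instance a pseudo-circle, then no irrational rotation is a factor of $g|_K$.
\end{corollary}

For minimal sets, indecomposability turns out to be equivalent to a dynamical property. Thus the weak mixing of Handel's example is forced by the topology of the pseudo-circle.

\begin{theorem}\label{thm:minimal}
Let $X$ be a nondegenerate continuum which is a minimal set of a homeomorphism $g$ of $\Sp^2$. Then $g|_X$ is topologically weakly mixing if and only if $X$ is indecomposable.
\end{theorem}

On a decomposable cofrontier the two prime ends rotation numbers are equal. In \cite{BCL}, cofrontiers were constructed on which they are distinct irrationals, and Question~1 of that paper asks whether this can happen on the pseudo-circle. Pseudo-circle attractors with a nondegenerate rotation interval were found by Boro\'nski and Oprocha \cite{BO}. \v Cin\v c and Oprocha \cite{CO} answered Question~2 of \cite{BCL} with a family of such attractors whose exterior rotation number runs through $[0,1/2]$. We prescribe both numbers at once.

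\begin{theorem}\label{thm:pairs}
For every $(\alpha,\beta)\in\R^2$ there is an orientation-preserving homeomorphism $\Phi$ of $\Sp^2$ with a pseudo-circle attractor $K$ such that $\rex(\widetilde\Phi,K)=\alpha$ and $\rin(\widetilde\Phi,K)=\beta$ for a suitable lift $\widetilde\Phi$.
\end{theorem}

Finally, the obstruction in Corollary~\ref{cor:nofactor} comes from the embedding, and cannot be detected on the continuum alone.

\begin{theorem}\label{thm:abstract}
For every irrational $\alpha$ there is a homeomorphism of the pseudo-circle which has the rotation by $\alpha$ as a factor. It does not extend to a homeomorphism of $\Sp^2$ under any embedding.
\end{theorem}

The proof of Theorem~\ref{thm:main} rests on an integer that counts how many times a path, coming from outside and landing on $\partial K$, passes underneath a given point of $\partial K$. Bounded deviations make this integer invariant whenever the point is horizontally far from the landing point. If the circloid is indecomposable, a pigeonhole argument shows that the integer is also unchanged when the point alone is moved by a suitable iterate, composed with a deck transformation. Since $\alpha$ is irrational, this map pushes the point to infinity, so the integer vanishes. All accessible points can then be reached by paths of uniformly bounded width, and this forces decomposability.

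Our arguments use both complementary domains, and an open set of controlled orbits. They leave the following questions open.

\begin{question}
Does Corollary~\ref{cor:nofactor} hold for every indecomposable invariant continuum in $\Sp^2$?
\end{question}

\begin{question}
Can an indecomposable invariant cofrontier with a single irrational rotation number contain an orbit with bounded deviations?
\end{question}

Section~\ref{sec:prelim} fixes notation and states the results that we quote. Section~\ref{sec:index} develops the index of an access path. Section~\ref{sec:core} proves that bounded deviations imply decomposability. From this we derive Theorem~\ref{thm:main}, Corollary~\ref{cor:nofactor} and Theorem~\ref{thm:minimal} in Section~\ref{sec:factors}. Theorems~\ref{thm:pairs} and~\ref{thm:abstract} are proved in Section~\ref{sec:examples}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Circloids and Prime Ends Rotation Numbers}\label{ss:circloids}
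Let $\Sp^1=\R/\Z$ and $\A=\Sp^1\times[-1,1]$. Let $\pi:\widetilde\A=\R\times[-1,1]\to\A$ be the universal cover, and $T(x,y)=(x+1,y)$. A continuum $K$ in the interior of $\A$ is a \emph{circloid} if $\A\setminus K$ has exactly two components $U_+$ and $U_-$, containing the upper and the lower boundary circle respectively, and
\[
\partial K=\partial U_+=\partial U_- .
\]
Then $\partial K$ is a continuum; see \cite{Kor} for equivalent definitions. A \emph{cofrontier} is a circloid with empty interior. A factor map is \emph{monotone} if its fibres are connected.

The same definitions apply in $\Sp^2$. Suppose an orientation-preserving homeomorphism $g$ of $\Sp^2$ preserves both complementary domains of a circloid $K$. Choose a closed Jordan disk in each domain. By the Schoenflies theorem, we can change $g$ outside a neighbourhood of $K$ so that both disks become invariant. Removing their interiors gives a homeomorphism of $\A$ isotopic to the identity. We use this reduction freely.

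If $K$ is $f$-invariant, a lift $F$ acts on the lifted circles of prime ends of $U_+$ and $U_-$ (see \cite{Mather}). The translation numbers of these actions, both measured in the direction of $T$, are the \emph{lifted prime ends rotation numbers} $\rex(F,K)$ and $\rin(F,K)$. We quote two results about them.

\begin{lemma}[Matsumoto \cite{Mat}; see also \cite{BG,Kor}]\label{lem:mat}
The numbers $\rex(F,K)$ and $\rin(F,K)$ lie between the infimum and the supremum of the rotation numbers of points of $K$.
\end{lemma}

\begin{lemma}[Matsumoto and Nakayama \cite{MN}]\label{lem:MN}
Let a nondegenerate continuum $X$ be a minimal set of an orientation-preserving homeomorphism of $\Sp^2$. Then exactly two components of $\Sp^2\setminus X$ are invariant, and all others are wandering. The prime ends rotation numbers of the invariant components are irrational.
\end{lemma}

We also use that a minimal homeomorphism $g$ of a compact metric space $X$ is topologically weakly mixing if and only if every \emph{eigenfunction} is constant \cite{KR}. Here an eigenfunction is a continuous map $h:X\to\Sp^1$ with $h\circ g=h+\beta$ for some $\beta$.

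\subsection{Continua and Inverse Limit Spaces}
A continuum is \emph{decomposable} if it is the union of two proper subcontinua. It is \emph{hereditarily indecomposable} if any two intersecting subcontinua are nested. The following facts can be found in \cite{Kur}.
\begin{enumerate}[(C1)]
\item If no component of a compact set $N$ meets both of the closed sets $A_1$ and $A_2$, then $N$ is the disjoint union of two compact sets, one missing $A_1$ and the other missing $A_2$.
\item A continuum with a proper subcontinuum of nonempty interior is decomposable.
\item If $P$ is a subcontinuum of a continuum $X$, and $X\setminus P$ is the disjoint union of open sets $N_1$ and $N_2$, then $P\cup N_1$ is a continuum.
\end{enumerate}

An inverse limit of circles with bonding maps of degree one embeds in the plane as a separating continuum \cite{Bing62}. If it is hereditarily indecomposable, then it is homeomorphic to Bing's \emph{pseudo-circle} \cite{Bing51,Fearnley}. Every copy of the pseudo-circle in $\Sp^2$ is a cofrontier. An inverse limit of arcs with monotone surjective bonding maps is an arc \cite{Capel}. Finally, if $H:\Sp^2\to\Sp^2$ is a uniform limit of homeomorphisms, then the inverse limit with bonding map $H$ is a sphere, by Brown's theorem \cite{Brown}.

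\section{Auxiliary Lemmas on the Index of an Access Path}\label{sec:index}

Fix a circloid $K$. Put $B=\pi^{-1}(\partial K)$ and $\widetilde U_\pm=\pi^{-1}(U_\pm)$. The sets $\widetilde U_\pm$ are connected and relatively open in $\widetilde\A$, and each has boundary $B$. We call $\R\times\{1\}$ and $\R\times\{-1\}$ the \emph{top} and the \emph{bottom}. A \emph{slab} is a set
\[
S(c,r)=\{z\in\widetilde\A:\ |x(z)-c|\le r\}.
\]
A path in a slab from the top to the bottom meets every connected subset of $\widetilde\A$ that has points on both sides of the slab.

The first lemma is a variant of a known property of circloids \cite{BG,Kor}.

\begin{lemma}\label{lem:long}
Let $O\subset B$ be nonempty and relatively open.
\begin{enumerate}[(a)]
\item Some path from the top to the bottom meets $B$ only in points of $O$.
\item For all $w\in B$ and $r>0$, the component of $w$ in $B\cap S(x(w),r)$ meets a vertical side of the slab.
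\item If $TO=O$, there is $L>0$ such that, for every $w\in B$, the component of $w$ in $B\cap S(x(w),L)$ meets $O$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take a small open disk $V$ with $\emptyset\ne V\cap B\subset O$. It meets both $\widetilde U_+$ and $\widetilde U_-$. Go from the top to $V$ in $\widetilde U_+$, cross $V$, and go to the bottom in $\widetilde U_-$.

(b) Otherwise, by (C1), $w$ lies in a compact subset of $B$ which is open in $B$. Hence some Jordan curve in $\widetilde\A\setminus B$ surrounds $w$. Each of the connected sets $\widetilde U_\pm$ has points inside and outside this curve, so each meets it. This is impossible, since the curve is connected and misses $\partial\widetilde U_+$.

(c) Let $L$ exceed by $2$ the horizontal width of the path in (a). By (b), the component has horizontal width at least $L$. So it meets an integer translate of that path.
\end{proof}

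\begin{definition}
An \emph{upper access path} is a path $a:[0,1]\to\widetilde\A$ which starts on the top and satisfies $a([0,1))\subset\widetilde U_+$ and $e(a):=a(1)\in B$. Close it to a loop $\hat a$ by going vertically from $e(a)$ to the top, and then along the top to $a(0)$. For $w\in B$ with $x(w)\ne x(e(a))$, the \emph{index} $\ind(a,w)$ is the winding number of $\hat a$ around $w$.
\end{definition}

Lower access paths and their indices are defined in the same way, with $\widetilde U_-$ and the bottom. Every statement below has a mirror image, with the same proof. Endpoints of access paths of either kind are dense in $B$. We record two properties of the index.
\begin{enumerate}[(I1)]
\item The function $\ind(a,\cdot)$ is locally constant on its domain. It vanishes outside any slab containing $a$.
\item It does not change if an initial part $a|_{[0,t]}$, with $t<1$, is replaced by another path in $\widetilde U_+$ from the top to $a(t)$.
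\end{enumerate}
For (I2), note that a loop in $\widetilde U_+$ has winding number zero around the points of the bottom. Hence it has winding number zero around all points of the connected set $\widetilde U_-\cup B$.

The next lemma turns the vanishing of the index into geometric control.

\begin{lemma}\label{lem:short}
Let $O$ and $L$ be as in Lemma~\ref{lem:long}(c). Let $a$ be an upper access path, let $c=x(e(a))$, and let $r>0$. Suppose that $\ind(a,w)=0$ for all $w\in O$ with $|x(w)-c|\ge r$. Then $S(c,r+L)$ contains an upper access path with the same endpoint and the same index as $a$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:long}(c) and (I1), the index of $a$ vanishes at every point of $B$ on the two vertical lines $x=c\pm(r+L)$.

Choose $t<1$ so that $a([t,1])$ lies strictly between these lines. Consider polygonal paths in $\widetilde U_+$ from $(c,1)$ to $a(t)$ in general position with respect to the lines. That is, they cross the lines transversally, at finitely many distinct points, all below the top. Let $p$ be such a path with the least number of crossings, and let $a'$ be $p$ followed by $a|_{[t,1]}$. By (I2), $a'$ has the same index as $a$. It remains to show that there are no crossings.

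Suppose that $p$ crosses one of the lines. It does so an even number of times. Let $q_1$ be the highest crossing point on that line, and $q_2$ the next highest. If the segment $[q_1,q_2]$ missed $B$, it would lie in $\widetilde U_+$. We could then replace the part of $p$ between $q_1$ and $q_2$ by a shortcut close to this segment, removing at least two crossings and adding at most one. So the segment contains a point $w\in B$. The vertical half-line above $w$ crosses the loop $\hat a'$ exactly once, at $q_1$. Thus $\ind(a',w)=\pm1$, a contradiction.
\end{proof}

Now let $K$ be invariant under $f$, and put $M=2\max_{z\in\widetilde\A}|x(Fz)-x(z)|$.

\begin{lemma}\label{lem:step}
If $|x(w)-x(e(a))|>M$, then $\ind(\gamma a,\gamma w)=\ind(a,w)$ for $\gamma\in\{F,F^{-1},T,T^{-1}\}$.
\end{lemma}

\begin{proof}
As $\gamma$ preserves orientation, the winding number of $\gamma\circ\hat a$ around $\gamma w$ is $\ind(a,w)$. For $\gamma=T^{\pm1}$ this loop is $\widehat{\gamma a}$. Let $\gamma=F^{\pm1}$. After cancelling parts along the top, the loops $\gamma\circ\hat a$ and $\widehat{\gamma a}$ differ by a loop with three parts: the image of the vertical segment above $e(a)$, a segment of the top, and the vertical segment above $\gamma e(a)$. This loop lies in the slab $S(x(e(a)),M/2)$, and $\gamma w$ does not.
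\end{proof}

For a slab $S$, let $X_+(S)$ be the closure of the path component of $S\setminus B$ that contains the top of $S$. Define $X_-(S)$ in the same way with the bottom. Both sets are continua. An upper access path contained in $S$ lies in $X_+(S)$, and a lower one lies in $X_-(S)$.

\begin{lemma}\label{lem:dichotomy}
Let $S$ be a slab.
\begin{enumerate}[(a)]
\item If $X_+(S)\cap X_-(S)\ne\emptyset$, then there is a continuum $Z\subset B$ with $Z\cap TZ\ne\emptyset$.
\item Suppose $\dist(X_+(S),X_-(S))\ge\delta>0$. Let $a_1,a_2$ be upper access paths in $S$ with $|e(a_1)-e(a_2)|<\delta$. Then $\ind(a_1,w)=\ind(a_2,w)$ for all $w\in B\cap X_-(S)$ with $|x(w)-x(e(a_1))|\ge\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $p\in X_+(S)\cap X_-(S)$. We claim that any continuum $Z\subset B$ with points on both sides of $S$ contains $p$. If not, some convex neighbourhood of $p$ in $S$ misses $Z$. It meets both path components, so some path in $S\setminus Z$ joins the top to the bottom, which is impossible.

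By Lemma~\ref{lem:long}(b), there is a continuum $Z\subset B$ with points on both sides of $S\cup TS$. Both $Z$ and $T^{-1}Z$ contain $p$, and so $Tp\in Z\cap TZ$.

(b) The segment $\sigma$ from $e(a_1)$ to $e(a_2)$ misses $X_-(S)$. Hence so does the loop formed by $a_1$, $\sigma$, the reverse of $a_2$, and a segment of the top of $S$. Since $X_-(S)$ is connected and contains the bottom of $S$, this loop has winding number zero around $w$. It differs from $\hat a_1-\hat a_2$ by a loop in the region $|x-x(e(a_1))|<\delta$, which does not contain $w$.
\end{proof}

\section{Bounded deviations imply decomposability}\label{sec:core}

This section proves the following statement, on which the first three results of the introduction depend.

\begin{proposition}\label{prop:core}
Let $K$ be an $f$-invariant circloid and let $\alpha$ be irrational. If the set of $z\in\partial K$ with $\sup_{n\in\Z}|\dev^\alpha_n(z)|<\infty$ is not meagre in $\partial K$, then $\partial K$ is decomposable.
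\end{proposition}

\begin{proof}
\textbf{Step 1. Invariance of the index.}

Let $\Gamma=\Z^2$ act on $\widetilde\A$, the element $\gamma=(n,m)$ acting as $F^nT^m$. We write $\Gamma$ multiplicatively, and put $\tau(\gamma)=n\alpha+m$. Since $\alpha$ is irrational, the homomorphism $\tau:\Gamma\to\R$ is injective and has dense image.

The sets $\{z\in\partial K:\sup_n|\dev_n^\alpha(z)|\le k\}$, $k\ge1$, are closed. By hypothesis one of them has nonempty interior in $\partial K$. Let $O\subset B$ be the lift of the orbit of this interior. It is nonempty, relatively open and $\Gamma$-invariant. Since $\dev^\alpha_n\circ f^j=\dev^\alpha_{n+j}-\dev^\alpha_j$, with $C=2k$ we have
\begin{equation}\label{eq:bd}
|x(\gamma z)-x(z)-\tau(\gamma)|\le C\qquad\text{for all } z\in O,\ \gamma\in\Gamma .
\end{equation}
In particular, an element of $\Gamma$ changes the horizontal distance between two points of $O$ by at most $2C$. Put $D=M+2C$. Applying Lemma~\ref{lem:step} one generator at a time, we get, for every access path $a$ and every $\gamma\in\Gamma$,
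\begin{equation}\label{eq:inv}
\ind(\gamma a,\gamma w)=\ind(a,w)\qquad\text{if } e(a),w\in O \text{ and } |x(w)-x(e(a))|>D.
\end{equation}
Let $L$ be given by Lemma~\ref{lem:long}(c) for this set $O$.

\medskip
\noindent\textbf{Step 2. The orbit of one access path has bounded width.}

Let $a$ be an upper or lower access path with endpoint $z\in O$. We show that there is $R(a)>0$ with the following property:
\begin{quote}
for each $\gamma\in\Gamma$, the slab $S(x(\gamma z),R(a))$ contains an access path $a_\gamma$ of the same kind as $a$, with the same endpoint and the same index as $\gamma a$.
\end{quote}
Choose $r>D$ such that $a$ lies in the region $|x-x(z)|<r$. If $w\in O$ and $|x(w)-x(\gamma z)|\ge r+2C$, then $|x(\gamma^{-1}w)-x(z)|\ge r$. By \eqref{eq:inv} and (I1),
\[
\ind(\gamma a,w)=\ind(a,\gamma^{-1}w)=0 .
\]
So by Lemma~\ref{lem:short} we can take $R(a)=r+2C+L$.

\medskip
\noindent\textbf{Step 3. The two sides meet in some slab.}

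We prove that $X_+(S)\cap X_-(S)\neq\emptyset$ for some slab $S$. Assume that these sets are disjoint for every slab. Put $D'=D+3C+1$. The point of the next claim is that $D'$ does not depend on the path.

\begin{claim}\label{claim}
Let $a$ be an upper access path with endpoint $z\in O$. If $w\in O$ and $|x(w)-x(z)|>D'$, then $\ind(a,w)=0$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim}]
By (I1) and density, we may assume that $w$ is the endpoint of a lower access path $b$. Put
\[
R=\max\{R(a),R(b)\},\qquad S'=S(x(z),R+C+1),\qquad S=S(x(z),2R+C+1).
\]
Choose $\delta\in(0,1]$ with $\dist(X_+(S),X_-(S))\ge\delta$.

Infinitely many $\gamma\in\Gamma$ satisfy $0\le\tau(\gamma)\le1$. For these, $\gamma z$ lies in the compact set $S(x(z),C+1)$. Hence two distinct such elements $\gamma_1,\gamma_2$ satisfy $|\gamma_1z-\gamma_2z|<\delta$. The paths $a_{\gamma_1}$ and $a_{\gamma_2}$ lie in $S'$. We assert that
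\begin{equation}\label{eq:same}
\ind(\gamma_1a,u)=\ind(\gamma_2a,u)\qquad\text{for all }u\in\Gamma w\text{ with } |x(u)-x(\gamma_1z)|\ge1 .
\end{equation}
If $u\notin S'$, both sides vanish by (I1). If $u=\gamma w\in S'$, then $b_\gamma$ lies in $S$, and so $u\in X_-(S)$. In this case \eqref{eq:same} follows from Lemma~\ref{lem:dichotomy}(b), applied to $a_{\gamma_1}$ and $a_{\gamma_2}$.

Let $\eta=\gamma_2^{-1}\gamma_1$. Then $\tau(\eta)\ne0$. Exchanging $\gamma_1$ and $\gamma_2$ if necessary, we may assume that $\tau(\eta)$ has the sign of $x(w)-x(z)$. Let $j\ge0$ and $v=\eta^jw$. By \eqref{eq:bd},
\begin{equation}\label{eq:far}
|x(v)-x(z)|\ \ge\ |x(w)-x(z)|+j|\tau(\eta)|-C\ >\ D+2C+1 .
\end{equation}
So $u=\gamma_1v$ satisfies $|x(u)-x(\gamma_1z)|>D+1$ and $|x(u)-x(\gamma_2z)|>D$. Using \eqref{eq:inv}, then \eqref{eq:same}, and then \eqref{eq:inv} again, we obtain
\[
\ind(a,v)=\ind(\gamma_1a,u)=\ind(\gamma_2a,u)=\ind(a,\gamma_2^{-1}u)=\ind(a,\eta v).
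\]
Therefore $\ind(a,w)=\ind(a,\eta^jw)$ for all $j\ge0$. By \eqref{eq:far} and (I1), the right-hand side is zero for large $j$.
\end{proof}

By Claim~\ref{claim} and Lemma~\ref{lem:short}, every endpoint $z\in O$ of an upper access path is the endpoint of one contained in $S(x(z),D'+1+L)$. Our assumption is symmetric, so the same holds for lower access paths. Take $p\in O$ and $S=S(x(p),D'+2+L)$. The point $p$ is a limit of endpoints in $O$ of both kinds. Hence $p\in X_+(S)\cap X_-(S)$, contrary to the assumption.

\medskip
\noindent\textbf{Step 4. A proper subcontinuum with interior.}

By Step 3 and Lemma~\ref{lem:dichotomy}(a), there is a continuum $Z\subset B$ with $Z\cap TZ\ne\emptyset$. Such a continuum is called a generator in \cite{JP,JK}. A generator alone does not give decomposability, and we use the irrationality of $\alpha$ once more. The comparison of left and right sets below comes from Kuratowski's theory of irreducible continua \cite{Kur}, as used in \cite{JK}.

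Compactify $\widetilde\A$ by its two ends, and let $B^*=B\cup\{-\infty,+\infty\}$. The action of $\Gamma$ extends to $B^*$. By Lemma~\ref{lem:long}(a),
\begin{equation}\label{eq:irr}
\text{a continuum in $B^*$ that contains both ends is equal to $B^*$.}
\end{equation}
In particular $B=\bigcup_mT^mZ$, and $B^*$ is a continuum. Define
\[
P=\{-\infty\}\cup\bigcup_{m\le0}T^mZ,\qquad W=\operatorname{int}_{B^*}P,\qquad Q=B^*\setminus W=\overline{B^*\setminus P}.
\]
The set $W$ is bounded on the right, and it contains all points of $B^*$ far enough to the left. By (C3) and \eqref{eq:irr}, $B^*\setminus P$ is connected. So $P$ and $Q$ are continua, containing $-\infty$ and $+\infty$ respectively. Also $T^{-1}P\subset P$ and $TQ\subset Q$. We claim that
\begin{equation}\label{eq:disj}
P\cap\eta Q=\emptyset\qquad\text{whenever }\tau(\eta)>0 .
\end{equation}
Otherwise $P\cup\eta Q=B^*$ by \eqref{eq:irr}. Then the open set $\eta W$ lies in $P$, hence in $W$, and so $\eta^jW\subset W$ for all $j\ge0$. But $W$ contains points of $O$, and by \eqref{eq:bd} their $\eta$-orbits tend to $+\infty$. This proves \eqref{eq:disj}.

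Fix $\eta$ with $0<\tau(\eta)<1$. The continuum $B^*$ is the union of the disjoint continua $P$ and $\eta Q$ and of the compact set $\eta P\cap Q\subset B$. By (C1), some component $Y$ of $\eta P\cap Q$ meets both $P$ and $\eta Q$. By \eqref{eq:irr}, $Y$ contains the open set $B^*\setminus(P\cup\eta Q)$, which is nonempty because $B^*$ is connected. Thus $\pi(Y)$ has nonempty interior in $\partial K$.

On the other hand, $\eta P$ and $TQ$ are disjoint by \eqref{eq:disj}, so they do not cover $B^*$. We have $T^mY\subset\eta P$ for $m\le0$, and $T^mY\subset TQ$ for $m\ge1$. Thus $\pi(Y)\ne\partial K$. By (C2), $\partial K$ is decomposable.
\end{proof}

\section{Rotation factors and minimal continua}\label{sec:factors}

We first check that an arbitrary irrational rotation factor gives bounded deviations.

\begin{lemma}\label{lem:factor}
Let $Y$ be an $f$-invariant continuum in the interior of $\A$ that separates the boundary circles. Suppose that the only periodic components of $\A\setminus Y$ are the two containing these circles. If $h:Y\to\Sp^1$ is continuous and $h\circ f=h+\beta$ with $\beta\in\R$ irrational, then there is an irrational $\alpha$ such that $\dev_n^\alpha$ is bounded on $Y$, uniformly in $n\in\Z$.
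\end{lemma}

\begin{proof}
Cap $\A$ with two disks and extend $f$ to the sphere. By Alexander duality, homotopy classes of maps $Y\to\Sp^1$ correspond to finitely supported integer functions, with sum zero, on the set of complementary domains of $Y$. The correspondence is natural under orientation-preserving homeomorphisms. The class of $h$ is $f$-invariant, so its function is supported on the two periodic domains. Hence $h$ is homotopic to $d$ times the angular coordinate, for some $d\in\Z$. That is, there is a continuous $u:Y\to\R$ with
\[
h(z)=d\,x(\tilde z)+u(z)\pmod 1 .
\]
The function $d\,(x(F\tilde z)-x(\tilde z))+u(fz)-u(z)-\beta$ is continuous and integer-valued on $Y$, so it is a constant $k$. Summing along orbits gives
\[
\big|d\,(x(F^n\tilde z)-x(\tilde z))-n(\beta+k)\big|\le2\max|u|\qquad\text{for all } n\in\Z .
\]
As $\beta+k\ne0$, we have $d\ne0$. Take $\alpha=(\beta+k)/d$.
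\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (i). By Theorem A, all points of $K$ have the same rotation number, which is $\alpha$ by Lemma~\ref{lem:mat}. Theorem A then gives (ii), and (ii) clearly implies (iii).

Assume (iii). Lemma~\ref{lem:factor} with $Y=K$ gives bounded deviations from some number, which is $\alpha$ by Lemma~\ref{lem:mat}. This is (iv). By Baire's theorem (iv) implies (v), and by Proposition~\ref{prop:core} (v) implies (i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nofactor}]
The map $g^2$ preserves orientation and both complementary domains. If $g|_K$ had an irrational rotation as a factor, so would $g^2|_K$. By the reduction in Subsection~\ref{ss:circloids}, Lemma~\ref{lem:factor} and Proposition~\ref{prop:core}, the continuum $K=\partial K$ would be decomposable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimal}]
Since $X$ is connected, it is also minimal for the orientation-preserving map $g^2$. Let $U_\pm$ be the two $g^2$-invariant domains given by Lemma~\ref{lem:MN}. By minimality, $\partial U_+=\partial U_-=X$. So $K=\Sp^2\setminus(U_+\cup U_-)$ is a $g^2$-invariant circloid with boundary $X$, and its prime ends rotation numbers are irrational.

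If $X$ is decomposable, Theorem~\ref{thm:main} gives a nonconstant eigenfunction of $g^2|_X$. So $g^2|_X$ is not weakly mixing, and neither is $g|_X$.

Conversely, suppose that $g|_X$ is not weakly mixing. Then there is a nonconstant eigenfunction $h$, with $h\circ g=h+\beta$. If $q\beta\in\Z$ for some $q\ge1$, then $qh$ is constant by minimality, and $h$ is constant by connectedness. So $\beta$ is irrational. By Lemma~\ref{lem:MN}, we may apply Lemma~\ref{lem:factor} to $g^2$ and $Y=X$. Proposition~\ref{prop:core} then shows that $X$ is decomposable.
\end{proof}

\section{Dynamics and Embeddings of the Pseudo-circle}\label{sec:examples}

Let $\cL$ be the space of continuous maps $G:\R\to\R$ with $G(x+1)=G(x)+1$, with the uniform distance. We write $|J|$ for the length of an interval $J$, and $N_r(J)$ for its closed $r$-neighbourhood. The abbreviation PL stands for piecewise linear with no constant pieces.

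\subsection{Crooked circle maps}
Call $G\in\cL$ \emph{non-contracting} if $|G(J)|\ge|J|$ for every compact interval $J$. Call it \emph{$(\ell,\delta)$-crooked} if, for any two intersecting compact intervals $I,J$ with $|G(I)|,|G(J)|\le\ell$, one of $G(I)$ and $G(J)$ lies in the closed $\delta$-neighbourhood of the other.

\begin{lemma}\label{lem:criterion}
Consider an inverse sequence of circles with bonding maps of degree one. Suppose that for every level $k$ and every $\delta>0$, the composed bonding map from some higher level to level $k$ has a $(1,\delta)$-crooked lift. Then the inverse limit is a pseudo-circle.
\end{lemma}

\begin{proof}
Suppose two subcontinua intersect but are not nested. At some level $k$ their projections are proper subsets of the circle and, for some $\delta>0$, neither lies in the closed $\delta$-neighbourhood of the other. At any higher level their projections lift to intersecting compact intervals, whose images at level $k$ have length less than $1$. This contradicts the hypothesis. So the limit is hereditarily indecomposable.
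\end{proof}

The next lemma adapts the method of Minc and Transue \cite{MT}, which was used on the circle in \cite{BO,CO}. What matters here is that one perturbation serves a whole class of maps.

\begin{lemma}\label{lem:crook}
Let $\Lambda\ge1$ and $\ell,\epsilon,\delta>0$. There are $n\ge1$ and a non-contracting PL map $\lambda\in\cL$, with $\|\lambda-\id\|\le\epsilon$, such that $(G\circ\lambda)^n$ is $(\ell,\delta)$-crooked for every non-contracting $\Lambda$-Lipschitz map $G\in\cL$.
\end{lemma}

\begin{proof}
Choose $n$ with $n\epsilon>\ell$, and $r>0$ with $3r(2\Lambda)^n\le\delta$. The classical crooked maps \cite{Bing51,MT} provide a PL surjection $w:[0,1]\to[-1,1]$ such that, for any two intersecting intervals, the image of one lies in the $(r/\epsilon)$-neighbourhood of the image of the other. The $1$-periodic PL function $u(x)=w(2\dist(x,\Z))$ has the same property. There is $c>0$ with $|u(J)|\ge c|J|$ whenever $|J|\le1$. Choose $\kappa\le\min\{r,\epsilon/2,\epsilon c/2\}$ with $1/\kappa$ a positive integer, and put
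\[
\lambda(x)=x+\epsilon\,u(x/\kappa).
\]
This map has the following properties.
\begin{enumerate}[(a)]
\item If $|J|\ge\kappa$, then $\lambda(J)\supset N_{\epsilon-\kappa}(J)$, and so $|\lambda(J)|\ge|J|+\epsilon$.
\item If $|J|\le\kappa$, then $|\lambda(J)|\ge(\epsilon c/\kappa-1)|J|\ge|J|$.
\item If $I$ and $J$ intersect and are shorter than $\kappa$, then one of $\lambda(I)$ and $\lambda(J)$ lies in the $3r$-neighbourhood of the other.
\end{enumerate}
By (a) and (b), $\lambda$ is non-contracting, and in particular it has no constant pieces.

Let $I,J$ be intersecting intervals, and let $I_j,J_j$ be their images under $(G\circ\lambda)^j$. Suppose $|I_n|,|J_n|\le\ell$. By (a), both $I_0$ and $J_0$ are shorter than $\kappa$. Let $i\le n$ be the last index for which both $I_i$ and $J_i$ are shorter than $\kappa$. If $i=n$ we are done, since $\kappa\le\delta$.

Otherwise, by (c), one of $I_{i+1},J_{i+1}$ lies in the $3\Lambda r$-neighbourhood of the other. It follows that the shorter one lies in the $3\Lambda r$-neighbourhood of the longer one. So we may assume that $I_{i+1}\subset N_{3\Lambda r}(J_{i+1})$ and $|J_{i+1}|\ge\kappa$. Now if $I_j\subset N_s(J_j)$ with $s\ge\kappa$ and $|J_j|\ge\kappa$, then (a) gives
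\[
\lambda(I_j)\subset N_{s+\epsilon}(J_j)\subset N_{s+\kappa}(\lambda(J_j)).
\]
Hence $I_{j+1}\subset N_{2\Lambda s}(J_{j+1})$ and $|J_{j+1}|\ge\kappa$. By induction, $I_n\subset N_\delta(J_n)$.
\end{proof}

\begin{lemma}\label{lem:family}
Let $\mathcal G\subset\cL$ be a set of non-contracting maps with a common Lipschitz constant. There is $\lambda\in\cL$, with $\|\lambda-\id\|\le1/10$, such that for every $G\in\mathcal G$ the inverse limit of the circle map induced by $G\circ\lambda$ is a pseudo-circle.
\end{lemma}

\begin{proof}
Put $\mu_0=\id$. Given a non-contracting PL map $\mu_{k-1}$, apply Lemma~\ref{lem:crook} to the maps $G\circ\mu_{k-1}$, with some $\epsilon_k>0$. We get $\mu_k=\mu_{k-1}\circ\lambda_k$ and $n_k$ such that all the maps $(G\circ\mu_k)^{n_k}$ are $(2,1/k)$-crooked.

Each $\epsilon_k$ can be chosen as small as we like in terms of the earlier choices, and at each stage there is a common Lipschitz constant. So we can arrange that $\mu_k$ converges to a map $\lambda$ with $\|\lambda-\id\|\le1/10$ and
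\[
\|(G\circ\lambda)^{n_k}-(G\circ\mu_k)^{n_k}\|\le\frac1{4k}\qquad\text{for all }G\in\mathcal G,\ k\ge1 .
\]
Then $(G\circ\lambda)^{n_k}$ is $(1,2/k)$-crooked, and Lemma~\ref{lem:criterion} applies.
\end{proof}

\subsection{Prescribing both prime ends rotation numbers}
For $G\in\cL$, put
\[
G^+(x)=\max_{t\le x}G(t),\qquad G^-(x)=\min_{t\ge x}G(t).
\]
These are nondecreasing elements of $\cL$ and depend continuously on $G$. A nondecreasing element of $\cL$ has a rotation number $\rho$. It depends continuously on the map, and lies between the minimum and the maximum of the displacement.

We use the embedding method of Barge and Martin \cite{BM}, with two unwrappings that twist in opposite directions. Accessible points are found as in \cite{BCL}, by taking inverse limits of arcs. Here the maps may have infinitely many turns.

\begin{lemma}\label{lem:embed}
Let $G_1,G_2\in\cL$. There is an orientation-preserving homeomorphism $\Phi$ of $\Sp^2$ with a cofrontier attractor $K$, homeomorphic to the inverse limit of the circle map induced by $G_2\circ G_1$, such that for a suitable lift
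\[
\rex(\widetilde\Phi,K)=\rho(G_2^-\circ G_1^+),\qquad \rin(\widetilde\Phi,K)=\rho(G_2^+\circ G_1^-).
\]
\end{lemma}

\begin{proof}
Choose $\Theta>1+\max_i\|G_i-\id\|$, and let $\psi(t)=\operatorname{sign}(t)\max\{|t|-\Theta,0\}$. Define maps of $\R^2$ by
\begin{align*}
H_1(x,y)&=\big(G_1(x)+y,\ \psi(y+G_1(x)-x)\big),\\
H_2(x,y)&=\big(G_2(x)-y,\ \psi(y-G_2(x)+x)\big),
\end{align*}
and put $H=H_2\circ H_1$. Each $H_i$ is a composition of two shears followed by the collapse $\id\times\psi$, and commutes with $T$. So $H$ induces a uniform limit of homeomorphisms of the sphere $(\Sp^1\times\R)\cup\{\pm\infty\}$. Moreover $H_i(x,0)=(G_i(x),0)$. The map $H_i$ replaces $|y|$ by at most $\max\{|y|-1,0\}$, and it never reverses the sign of $y$.

The inverse limit of the sphere under $H$ is a sphere \cite{Brown}. Let $\Phi$ be the shift, let $\pi_0$ be the projection to the last coordinate, and let $K$ be the inverse limit of the equator $\{y=0\}$. Let $U_+$, respectively $U_-$, be the set of points with some coordinate in the open upper, respectively lower, hemisphere. The projection $\pi_0$ is a homeomorphism over each open hemisphere. So $\Phi$ preserves orientation, and each of $U_\pm$ is an increasing union of open disks, namely the forward images of one such hemisphere. The sets $K$, $U_+$ and $U_-$ partition the sphere, and $K$ attracts every point other than the two poles. As the lift $\widetilde\Phi$ we take the shift on the inverse limit of $\R^2$ under $H$.

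Call an arc in $\R^2$ an \emph{upper arc at $x'$} if it ends at $(x',0)$ and otherwise lies in $\{y>0\}$. Let $A$ be such an arc. The preimage under $H_1$ of $A\cap\{y>0\}$ is a half-open arc in $\{y>0\}$. It converges to the point of the graph $y=x'-G_1(x)$ with abscissa $x'-\Theta$. The part of this graph over $[x'-\Theta,x'+\Theta]$ is collapsed to $(x',0)$. Follow the graph to the right until it first meets $\{y=0\}$, at the abscissa $s_1(x')=\min G_1^{-1}(x')$. We obtain an upper arc at $s_1(x')$, which $H_1$ maps monotonically onto $A$. For $H_2$ we follow the graph $y=G_2(x)-x'$ to the left from $x'+\Theta$. This gives an upper arc at $s_2(x')=\max G_2^{-1}(x')$, which $H_2$ maps monotonically onto $A$. Lower arcs behave in the same way, with minimum and maximum exchanged.

In particular, every point of the equator has preimages in both open hemispheres. So every point of $K$ agrees, in any prescribed finite set of coordinates, with a point of $U_+$ and with a point of $U_-$. Hence $K$ is a cofrontier.

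Put $s=s_1\circ s_2$. Pull back the segment $\{x\}\times[0,1]$ repeatedly, and take the inverse limit of the resulting arcs. It is an arc $A_x$ \cite{Capel}. It lies in the lift of $U_+$, except for its endpoint
\[
p(x)=(\ldots,s^2(x),s(x),x),
\]
which lies in the lift of $K$. The arcs $A_x$ project under $\pi_0$ to the segments $\{x\}\times[0,1]$. So they are pairwise disjoint and ordered like the numbers $x$, and $A_{x+1}=TA_x$. They determine prime ends $\mathbf e(x)$ that increase with $x$ and satisfy $\mathbf e(x+1)=T\mathbf e(x)$.

A point of $K$ is accessible from $U_+$ through at most one prime end. Indeed, two such prime ends would give a Jordan curve that misses $U_-$ and has points of $K=\partial U_-$ on both sides. Since $\widetilde\Phi^{-1}p(x)=p(s(x))$, it follows that $\widetilde\Phi^{-1}\mathbf e(x)=\mathbf e(s(x))$. Therefore $\rex(\widetilde\Phi,K)=-\lim_n s^n(x)/n$. Finally, $G_2^-\circ G_1^+\circ s=\id$, so this number is $\rho(G_2^-\circ G_1^+)$. The formula for $\rin$ follows in the same way from lower arcs.
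\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
Let $\zeta(x)=2\dist(10x,\Z)$, which has period $1/10$ and range $[0,1]$. For $t-s\ge1$, put
\[
G_{s,t}=\id+s+(t-s)\zeta .
\]
This map is non-contracting. Indeed, $|\zeta(J)|\ge10|J|$ when $|J|\le1/10$, while $|G_{s,t}(J)|\ge|J|+(t-s)-1/5$ when $|J|\ge1/10$. The displacement of $G_{s,t}^+$ is within $1/10$ of $t$, and that of $G_{s,t}^-$ is within $1/10$ of $s$.

Choose $d\ge1$ with $\alpha+d-\beta\ge3$, and put $G_2=G_{0,d}$. Let $(s,t)$ range over the square
\[
[\beta-d-1,\beta-d+1]\times[\alpha-1,\alpha+1],
\]
on which $t-s\ge1$. Apply Lemma~\ref{lem:family} to the maps $G_2\circ G_{s,t}$, and put $G_1=G_{s,t}\circ\lambda$. The displacements of $G_1^+$ and $G_1^-$ are within $1/5$ of $t$ and $s$ respectively. Hence
\[
|\rho(G_2^-\circ G_1^+)-t|\le\tfrac3{10},\qquad |\rho(G_2^+\circ G_1^-)-(s+d)|\le\tfrac3{10}.
\]
Both rotation numbers are continuous in $(s,t)$. By the Poincar\'e--Miranda theorem, they equal $\alpha$ and $\beta$ respectively at some point of the square. For that parameter, Lemma~\ref{lem:embed} gives the required attractor, which is a pseudo-circle by the choice of $\lambda$.
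\end{proof}

\subsection{A rotation factor that does not extend}
The construction below is in the spirit of Lewis's lifting of maps to the pseudo-arc \cite{Lewis}. It uses the mountain climbing lemma on the circle: for PL maps $s,t\in\cL$ there are PL maps $s',t'\in\cL$ with $t\circ s'=s\circ t'$.

To see this, consider the set $\{(x,y):t(x)=s(y)\}$ in the open annulus $\R^2/\Z(1,1)$. It is a finite union of points and of compact segments, none horizontal or vertical, and it separates the two ends. So it contains an essential simple closed polygon. A piecewise linear parametrisation of the lift of this polygon gives $(s',t')$.

\begin{proof}[Proof of Theorem~\ref{thm:abstract}]
Put $s_0=\id$ and $t_0=\id+\alpha$. Given PL maps $s_n,t_n\in\cL$, choose $s',t'$ as above, and put $s_{n+1}=s'\circ\lambda_{n+1}$ and $t_{n+1}=t'\circ\lambda_{n+1}$. The PL map $\lambda_{n+1}\in\cL$ will be specified below. Whatever it is, we have $t_n\circ s_{n+1}=s_n\circ t_{n+1}$. We use the same letters for the induced circle maps.

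Let $Y$ be the space of arrays $(p_{i,j})_{i,j\ge0}$ of points of $\Sp^1$ such that
\[
p_{i,j}=s_{i+j}(p_{i+1,j})=t_{i+j}(p_{i,j+1}).
\]
The diagonal is cofinal, so $Y$ is the inverse limit of circles with bonding maps $s_{2k}\circ t_{2k+1}$. For $k\le l$, the composed bonding map from level $l+1$ to level $k$ has the form $E\circ\lambda_{2l+1}$, where the PL map $E\in\cL$ is determined before $\lambda_{2l+1}$ is chosen. By Lemma~\ref{lem:crook} with $G=\id$, there are $(\ell,\delta)$-crooked PL maps for all $\ell$ and $\delta$. Each $E$ is Lipschitz and at bounded distance from the identity. So we can choose $\lambda_{2l+1}$ to make these finitely many compositions $(1,1/(l+1))$-crooked. For even $n$ take $\lambda_n=\id$. By Lemma~\ref{lem:criterion}, $Y$ is a pseudo-circle.

The index sets $\{j\ge1\}$ and $\{i\ge1\}$ are also cofinal. Hence the rule $(\sigma p)_{i,j}=p_{i+1,j-1}$, for $j\ge1$, defines a homeomorphism $\sigma$ of $Y$. The map $h(p)=p_{0,0}$ satisfies
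\[
h(\sigma p)=t_0\big((\sigma p)_{0,1}\big)=t_0(p_{1,0})=h(p)+\alpha .
\]
So the rotation by $\alpha$ is a factor of $\sigma$. By Corollary~\ref{cor:nofactor}, $\sigma$ does not extend to $\Sp^2$ under any embedding of $Y$.
\end{proof}

\end{document}
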